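# A short proof of the C⁰-rigidity of Ham for rational surfaces of type 𝔻

Claude

*Autonomous unpublished manuscript*

**Abstract.** Atallah, Mak and Wu proved that, on a positive symplectic rational surface of type $\mathbb D$, the Hamiltonian group is a connected component of the symplectomorphism group in the $C^0$ topology. We deduce this in half a page from the known structure of the symplectic Torelli group. A $C^0$-small symplectomorphism normalizes the cyclic group generated by a given Dehn twist. Hence a power of its mapping class is central in the Torelli group, which has no centre and no torsion.

## 1. Introduction

Let $(X,\omega)$ be a closed symplectic manifold with a Riemannian distance $d$, and put
$$d_{C^0}(f,h)=\max_{x\in X} d(f(x),h(x)).$$
Write $\mathrm{Symp}(X)$ for the group of symplectic diffeomorphisms and $\mathrm{Symp}_h(X)$ for the subgroup acting trivially on homology. The symbols $\pi_0$ and $\mathrm{Symp}_0$ always refer to the $C^\infty$ topology, and $[f]$ is the class of $f$ in $\pi_0\mathrm{Symp}(X)$. The *Torelli group* is $\pi_0\mathrm{Symp}_h(X)$.

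The question whether $\mathrm{Symp}_0(X)$ is $C^0$-closed in $\mathrm{Symp}(X)$ appears in [LMP]. A rational surface is simply connected, so for it $\mathrm{Symp}_0(X)=\mathrm{Ham}(X)$.

A symplectic form on $X=\mathbb{CP}^2\#n\overline{\mathbb{CP}}{}^2$ is *positive* if $c_1\cdot[\omega]>0$. Up to scale and diffeomorphism, its class has the reduced form $H-\sum a_iE_i$, with $a_1\ge\dots\ge a_n>0$ and $a_1+a_2+a_3\le 1$. The form is of *type* $\mathbb D$ if
$$a_1=\lambda,\qquad a_2=\dots=a_{j+1}=\tfrac{1-\lambda}{2},\qquad a_i<\tfrac{1-\lambda}{2}\ \text{ for } i>j+1,$$
where either $\frac13<\lambda<1$ and $j\ge4$ (type $\mathbb D_j$), or $\lambda=\frac13$ and $j=4$ (type $\mathbb D_5$).

**Theorem 1** (Atallah–Mak–Wu [AMW, Theorem 1.2]). *Let $(X,\omega)$ be a positive symplectic rational surface of type $\mathbb D$. There is $\epsilon>0$ such that every $f\in\mathrm{Symp}(X)$ with $d_{C^0}(f,\mathrm{id})<\epsilon$ is Hamiltonian. Consequently $\mathrm{Ham}(X)$ is open and closed in $\mathrm{Symp}(X)$ in the $C^0$ topology, and is a connected component.*

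### Previous work

The Torelli groups of these surfaces were determined by Seidel [S2] and Evans [E] in the monotone case, and by Li, Li and Wu [LLW1, LLW2] in general. On certain Liouville domains, Jannaud [J] used barcodes to separate powers of a squared Dehn twist from the identity in the $C^0$ topology.

To my knowledge, the only previous proof of Theorem 1 is that of [AMW]. It starts from the computation of the Torelli group and from the fibrations used in that computation, and then takes three steps.

1. Family inflation and the Hopfian property of braid groups show that a symplectomorphism fixing a certain divisor pointwise is Hamiltonian.
2. A two-stage isotopy of $J$-holomorphic curves, controlled through a ruling, returns the image of the divisor under a $C^0$-small map to its original position without braiding.
3. Separate arguments treat five-point blow-ups, by cutting near a Lagrangian $\mathbb{RP}^2$, and the forms with $n>j+1$, by blowing down.

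### What is new

The proof in Section 3 replaces all three steps by one observation about supports. It treats all forms of type $\mathbb D$ at once and makes no argument with holomorphic curves, divisors or inflation. Its two symplectic inputs, stated in Section 2, predate [AMW] and concern only the $C^\infty$ topology. Section 4 gives an independent variant in which the description of the Torelli group is the only symplectic theorem used.

A $C^0$-small map keeps a Lagrangian sphere inside its Weinstein neighbourhood. This is used in [AMW, §5.1] to treat $A_n$ Milnor fibres, where Floer homology detects every mapping class. The authors point out that no such faithful Floer invariant is known for rational surfaces. Our point is that none is needed: the Torelli group acts faithfully on itself by conjugation.

## 2. Background

### Dehn twists

Give $S^2$ the round metric and let $D_r=\{(q,p)\in T^*S^2:|p|<r\}$. Off the zero section, the Hamiltonian $|p|$ generates a $2\pi$-periodic flow $\sigma_s$, and $\sigma_\pi$ extends over the zero section as the lift of the antipodal map. Let $\theta:[0,r)\to\mathbb R$ be smooth, compactly supported, and equal to $\pi$ near $0$. The *model twist* is
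$$\tau(q,p)=\sigma_{\theta(|p|)}(q,p).\tag{1}$$
It belongs to the group $\mathrm{Symp}_c(D_r)$ of compactly supported symplectomorphisms. Its isotopy class does not depend on $\theta$, because the admissible functions form a convex set.

A *Dehn twist* of a symplectic four-manifold $X$ is obtained by placing the model twist in a Weinstein neighbourhood $U\cong D_r$ of a Lagrangian sphere and extending by the identity.

**Fact A** (Seidel [S1]; see also [S2]). *The group $\pi_0\mathrm{Symp}_c(T^*S^2)$ is generated by the model twist.*

The same then holds for $D_r$. Indeed, let $h\in\mathrm{Symp}_c(D_r)$. By Fact A, $h$ is isotopic to some $\tau^a$ within $\mathrm{Symp}_c(D_R)$, for some $R\ge r$. For $0<c\le1$, conjugation by $\delta_c(q,p)=(q,cp)$ takes symplectomorphisms to symplectomorphisms and scales supports by $c$. Taking $c=r/R$, we obtain isotopies within $\mathrm{Symp}_c(D_r)$:
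$$h\simeq\delta_ch\delta_c^{-1}\simeq\delta_c\tau^a\delta_c^{-1}\simeq\tau^a.$$

### The Torelli group

Let $\Gamma_k$ be the pure mapping class group of the sphere with $k$ marked points. Equivalently, for $k\ge3$,
$$\Gamma_k=\pi_1\big(\mathrm{Conf}_k(\mathbb{CP}^1)/\mathrm{PSL}_2(\mathbb C)\big)=PB_k(S^2)/(\mathbb Z/2).$$

**Fact B** (Li–Li–Wu [LLW2, Theorems 1.5 and 1.6]). *Let $(X,\omega)$ be a positive rational surface of type $\mathbb D_k$, with Torelli group $G$. Then:*

1. *$G$ is isomorphic to $\Gamma_k$;*
2. *every element of $G$ is a product of classes of Dehn twists and their inverses.*

The introduction of [LLW2] writes the group as $PB_k(S^2)$, omitting the quotient. The group computed in its Section 5 is $\Gamma_k$, in agreement with [E, LLW1]. Both parts of Fact B are recalled as known in [AMW, §2.2], and the proof there relies on part 1. We need only an abstract isomorphism in part 1, with no information about where it sends the twists.

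**Fact C.** *For $k\ge3$, the group $\Gamma_k$ is finitely generated, is torsion-free, and has trivial centre.*

*Proof.* We have $\Gamma_3=1$. For $k\ge4$ there is the Birman exact sequence [FM, §4.2]
$$1\to F_{k-2}\to\Gamma_k\to\Gamma_{k-1}\to1,\tag{2}$$
where $F_{k-2}$ is free of rank $k-2\ge2$. Each of the three properties holds for $F_{k-2}$ and is preserved by group extensions. ∎

## 3. Proof of Theorem 1

**Lemma 2.** *Let $\tau$ be a Dehn twist of a closed symplectic four-manifold $X$, constructed in a Weinstein neighbourhood $U$. If $f\in\mathrm{Symp}(X)$ satisfies*
$$d_{C^0}(f,\mathrm{id})<d(\operatorname{supp}\tau,\,X\setminus U),$$
*then $[f]$ normalizes the cyclic subgroup $\langle[\tau]\rangle$ of $\pi_0\mathrm{Symp}(X)$.*

*Proof.* Since $d_{C^0}(f^{-1},\mathrm{id})=d_{C^0}(f,\mathrm{id})$, both $f$ and $f^{-1}$ map $\operatorname{supp}\tau$ into $U$. So $f\tau f^{-1}$ and $f^{-1}\tau f$ are compactly supported in $U\cong D_r$. By Fact A, each is symplectically isotopic to a power of $\tau$. ∎

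*Proof of Theorem 1.* Let $G$ be the Torelli group. By Facts B and C, it is finitely generated, and each generator is a word in Dehn twists. So there are finitely many Dehn twists $\tau_1,\dots,\tau_m$, constructed in neighbourhoods $U_1,\dots,U_m$, such that
$$G\subset\langle[\tau_1],\dots,[\tau_m]\rangle.$$
Let $\epsilon>0$ be the minimum of the injectivity radius of $X$ and the $m$ distances $d(\operatorname{supp}\tau_i,X\setminus U_i)$.

Suppose that $f\in\mathrm{Symp}(X)$ and $d_{C^0}(f,\mathrm{id})<\epsilon$. Then $f$ is homotopic to the identity along short geodesics, so $g=[f]$ lies in $G$. By Lemma 2, conjugation by $g$ is an automorphism of each cyclic group $\langle[\tau_i]\rangle$. A cyclic group has only finitely many automorphisms, so for some $N\ge1$ the element $g^N$ commutes with every $[\tau_i]$. Thus $g^N$ is central in $G$. The centre of $G$ is trivial, so $g^N=1$. Since $G$ is torsion-free, $g=1$. Hence $f\in\mathrm{Symp}_0(X)=\mathrm{Ham}(X)$.

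Finally, $d_{C^0}(f,h)=d_{C^0}(fh^{-1},\mathrm{id})$, so distinct cosets of $\mathrm{Ham}(X)$ are at distance at least $\epsilon$. Therefore $\mathrm{Ham}(X)$ is $C^0$-open and $C^0$-closed in $\mathrm{Symp}(X)$. It is also path connected, so it is a connected component. ∎

The argument uses nothing else about $X$, so it also proves the following criterion.

**Theorem 3.** *Let $X$ be a closed symplectic four-manifold. Suppose that its Torelli group is finitely generated, is torsion-free, has trivial centre, and lies in the subgroup of $\pi_0\mathrm{Symp}(X)$ generated by Dehn twists. Then $\mathrm{Symp}_0(X)$ is $C^0$-open and $C^0$-closed in $\mathrm{Symp}(X)$.*

The proof of Theorem 1 is now complete. The remaining two sections are complements.

## 4. A variant without Seidel's theorem

Fact A can be replaced by elementary group theory. For this we use [LLW2, Theorem 1.6] in the form in which it answers Donaldson's question [LLW2, Question 1.1]: the Torelli group is generated by *squares* of Dehn twists.

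Topological groups below are not assumed Hausdorff. Recall that quotient homomorphisms are open maps, and that a subgroup containing a neighbourhood of $1$ is open. Call an element $t$ of a topological group *tame* if it commutes with $vtv^{-1}$ for all $v$ in some neighbourhood of $1$.

Give the Torelli group $G=\mathrm{Symp}_h(X)/\mathrm{Ham}(X)$ the quotient of the $C^0$ topology. Since $\mathrm{Symp}_h(X)$ is $C^0$-open in $\mathrm{Symp}(X)$, Theorem 1 says exactly that $G$ is discrete. This follows from the next two lemmas.

**Lemma 4.** *The class of a squared Dehn twist is tame in $G$.*

*Proof.* By (1), $\tau^2$ is the identity wherever $\theta(|p|)\in\{0,\pi\}$. Choose $\theta$ to drop from $\pi$ to $0$ within $[r/5,2r/5]$, and then choose it to do so within $[3r/5,4r/5]$. This gives two representatives $a,b$ of $[\tau^2]$ with disjoint supports. If $f$ is $C^0$-small, then $faf^{-1}$ and $b$ still have disjoint supports, so they commute. ∎

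**Lemma 5.** *Let $G$ be a topological group that is abstractly isomorphic to $\Gamma_k$, $k\ge3$, and is generated by tame elements. Then $G$ is discrete.*

*Proof.* We use induction on $k$, the case $k=3$ being trivial. Let $F\subset G$ be the non-abelian free normal subgroup given by (2). Tame elements have tame images in $G/F\cong\Gamma_{k-1}$. So $G/F$ is discrete, which means that $F$ is open.

We claim that $F$ contains a tame element $c\ne1$. If every tame element has open centralizer, then so does every element of $G$, and any $c\in F\setminus\{1\}$ will do. Otherwise, let $t$ be a tame element whose centralizer is not open, and write $t_v=vtv^{-1}$. Choose an open neighbourhood $V\subset F$ of $1$ such that $t$ commutes with $t_u$ for all $u\in V^{-1}V$. Then the elements $t_v$, $v\in V$, commute pairwise. Some $v\in V$ does not commute with $t$, and for this $v$ we put
$$c=t_vt^{-1}\in F\setminus\{1\}.$$
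For $w$ in the neighbourhood $V\cap Vv^{-1}$ of $1$, the conjugate $wcw^{-1}=t_{wv}t_w^{-1}$ commutes with $c$. This proves the claim.

Let $Z$ be the centralizer of $c$ in $F$. The centralizer of a nontrivial element of a free group is cyclic and malnormal, so
$$Z\cap wZw^{-1}=\{1\}\quad\text{for all } w\in F\setminus Z.$$
For $w\in F$ near $1$, tameness gives $1\ne wcw^{-1}\in Z\cap wZw^{-1}$, so $w\in Z$. Hence $Z$ is open. Since $F$ is not cyclic, there is $x\in F\setminus Z$, and then $\{1\}=Z\cap xZx^{-1}$ is open. ∎

## 5. A remark on type 𝔼

The remaining positive rational surfaces are of type $\mathbb A$, where the Torelli group is trivial, or of type $\mathbb E$, where [LLW2] does not determine it. Part 2 of Fact B holds for all types [LLW2, Theorem 1.6], and this gives a partial result.

**Proposition 6.** *Let $X$ be any positive rational surface. If $f\in\mathrm{Symp}(X)$ is a $C^0$-limit of Hamiltonian diffeomorphisms, then $[f]$ lies in the centre of the Torelli group.*

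*Proof.* If $h_i\to f$ with $h_i$ Hamiltonian, then the maps $fh_i^{-1}$ represent $[f]$ and converge to the identity. In particular, $[f]$ lies in the Torelli group. Given a Lagrangian sphere $L$, choose a representative $f'$ of $[f]$ that maps $L$ into a Weinstein neighbourhood $U\cong D_r$ of $L$.

By Hind's theorem [H], every Lagrangian sphere in $T^*S^2$ is Lagrangian isotopic to the zero section. Rescaling by $\delta_c$ shows that $f'(L)$ is Lagrangian isotopic to $L$ within $U$. The class of a Dehn twist depends only on the Lagrangian isotopy class of its sphere [S2], so
$$[f][\tau_L][f]^{-1}=[\tau_{f'(L)}]=[\tau_L].$$
Thus $[f]$ commutes with every Dehn twist, and hence with the Torelli group. ∎

So $\mathrm{Ham}(X)$ is also $C^0$-closed in type $\mathbb E$ provided the Torelli group has trivial centre. We do not settle whether it does.
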